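\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Mae}{\overline{\M(a,e)}}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\rightarrow}
\newcommand{\bo}{\boxtimes}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
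\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Rational families of vector bundles]
{Rational Families of Vector Bundles on Curves:\\
A Short Proof of Castravet's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castravet classified the irreducible components of the space of rational
curves of degree $k$ on the moduli space of stable bundles of rank $2$ and
fixed determinant of degree $1$ on a curve $C$ of genus $g\geq2$. We give a
short proof of this classification, for all $g$ and $k$. A single
construction, by extensions of rank $1$ sheaves on $\PP^1\times C$, handles
all splitting types, including the equal one. It also yields the maximal
rationally connected quotients of the components and shows which of them are
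obstructed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Statement of results}

Fix a smooth complex projective curve $C$ of genus $g\geq2$, a line bundle
$\xi$ of degree $1$ on $C$ and an integer $k\geq1$. The stable rank $2$ bundles
on $C$ with determinant $\xi$ form a smooth projective variety $M$, whose
Picard group is generated by an ample line bundle $\Theta$. We study the scheme
$\Hom_k(\PP^1,M)$ of morphisms $f:\PP^1\ra M$ with $\deg f^*\Theta=k$. Its
expected dimension is $2k+3g-3$.

Let $\U$ be the Poincar\'e bundle on $M\times C$ with determinant
$\Theta\bo\xi$, and put $\F_f=(f\times\id)^*\U$. For general $c\in C$, the
restriction of $\F_f$ to $\PP^1\times\{c\}$ is $O(a)\oplus O(k-a)$, for some
$a\geq k/2$. We call $(a,k-a)$ the \emph{generic fiber type}. There are two
cases.
\begin{itemize}
\item Case $U$ (unequal): $a>k/2$. The direct image of $\F_f(-a)$ on $C$ is a
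line bundle, whose degree we write as $-e$. Let $\M(a,e)$ be the set of all
$f$ with given $a$ and $e$.
\item Case $E$ (equal): $a=k/2$. Let $\M_E$ be the set of all such $f$.
\end{itemize}

To a pair of integers $(a,e)$ we always attach the numbers
\begin{equation*}
n=2a-k,\qquad \de=k-a-ne,\qquad\text{so that}\quad k=n(2e+1)+2\de.
\end{equation*}
The pairs that will occur in Case $U$ form the finite set
\begin{equation*}\tag{$\star$}\label{star}
\Big\{(a,e)\ \Big|\ k\geq a>\frac k2,\quad \frac{k-a}{2a-k}\geq e>0\Big\}
\cup\{(k,0)\}.
\end{equation*}
Let $\N$ be the closure of $\M_E$ when $k$ is even, and the closure of
$\M(\frac{k+1}{2},\frac{k-1}{2})$ when $k$ is odd. Our aim is a short proof of
the main theorem of \cite{C2} (Theorems 1.1, 1.2 and 6.6 there).

\begin{thm}[Castravet]\label{main}
\leavevmode
\begin{itemize}
\item[i)] The set $\M(a,e)$ is non-empty exactly when $(a,e)$ belongs to
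\eqref{star}. It is then locally closed and irreducible, of dimension
\begin{equation*}
(2a-k+2)g+(3k-3a-1)-e(2a-k-2).
\end{equation*}
\item[ii)] The set $\N$ is an irreducible component of $\Hom_k(\PP^1,M)$, of
dimension $2k+3g-3$. It is called the \emph{nice component}.
\item[iii)] For $(a,e)$ in \eqref{star}, the closure $\Mae$ is an irreducible
component exactly when $\dim\M(a,e)\geq2k+3g-3$, that is, when
\begin{equation*}
\de\leq(n-1)(g-2-2e).
\end{equation*}
Otherwise it is contained in $\N$.
\item[iv)] There are no other irreducible components.
\end{itemize}
\end{thm}

The two other theorems in the introduction of \cite{C2} follow with little
extra work. The first concerns maximal rationally connected (MRC) fibrations.
Write $J_\de$ for the image of $\Sym^\de(C)$ in $\Pic^\de(C)$. It is a point if
$\de=0$, and it is all of $\Pic^\de(C)$ exactly when $\de\geq g$.

\begin{thm}\label{mrc}
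For $(a,e)$ in \eqref{star}, the MRC quotient of $\M(a,e)$ is
$\Pic^{-e}(C)\times J_\de$. For $k$ even, the MRC quotient of $\M_E$ is
$J_{k/2}$.
\end{thm}

A point $f$ is \emph{unobstructed} if $H^1(\PP^1,f^*T_M)=0$.

\begin{thm}\label{obstr}
The components with unobstructed general point are $\N$ and, when $g$ is even
and $g-1$ divides $k$, the \emph{almost nice component} $\Mae$ with
$a=\frac{kg}{2(g-1)}$, $e=\frac g2-1$. (The two coincide if $k=g-1$.) Along a
component $\Mae\neq\N$, the scheme $\Hom_k(\PP^1,M)$ is generically reduced
exactly when $\de=0$.
\end{thm}

\subsection{Main Idea}

In Case $U$, the bundle $\F_f$ has a canonical subsheaf $O(a)\bo\Lb$, with
$\deg\Lb=-e$, and the quotient is a twisted ideal sheaf of $\de$ points. Such
extensions are parametrized by a vector bundle over
$\Pic^{-e}(C)\times\Hilb^\de(\PP^1\times C)$.

The difficult step in Theorem \ref{main} is to show that Case $E$ contributes
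only one component. Here the canonical subsheaf has rank $2$, and the quotient
is a torsion sheaf that depends on how $\F_f$ jumps along the curves
$\PP^1\times\{c\}$. In \cite{C2}, a Kodaira--Spencer argument shows that a
general $\F_f$ has only the simplest jumps, and a dimension count shows that
its direct image is stable. This places $\F_f$ in a second moduli space of
Brosius \cite{Br}, built as a geometric quotient, which needs its own
existence theorem for fiberwise stable bundles.

We do not use the canonical subsheaf in Case $E$. We take instead a subsheaf
$O(k/2)\bo\Lb$ with $\Lb$ \emph{very negative}. Whatever its jumps, each $\F_f$
has such a subsheaf, with torsion-free quotient, for \emph{every} large $e$.
So any two points of $\M_E$ lie in one irreducible family of the kind already
needed for Case $U$, and $\M_E$ is irreducible (Proposition \ref{caseE}). This
replaces all the steps just listed. In addition, the study of canonical
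extensions in families in \cite[\S5.1]{C2} is replaced by the semicontinuity
of one $\Hom$ group, and the analysis of the region between two hyperbolas in
\cite[\S6]{C2} by the identity \eqref{eps2}.

The rest of the argument follows earlier work, and we reprove what we use.
The passage from curves to bundles is that of \cite{C1,C2}; see also
\cite{Sun}. The extensions in Case $U$ are those of \cite{Br}. Section
\ref{good} follows \cite[Theorem 3.1]{C2} and \cite[Lemma 2.1]{C1}, the latter
being a secant count of the kind found in \cite{LN}. Finding components by
comparing dimensions of strata is the method of \cite{C2} and, before that, of
Str{\o}mme \cite{St} and Walter \cite{W2}. Rank $1$ subsheaves in Case $E$
appear in \cite{AB}, with $\Lb$ of maximal degree, and in \cite[\S5.3]{C2},
with $e$ small, to discard a locus of small dimension. The use of very negative
subbundles is borrowed from the classical proof that moduli of bundles on a
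curve are irreducible, which rests on a lemma of Serre (see \cite{At}).

The closest result outside \cite{C1,C2} is Walter's classification \cite{W2} of
the components of the stack of rank $2$ torsion-free sheaves on a ruled surface
without negative curves. It has counterparts of the inequality in Theorem
\ref{main} and of the last assertion of Theorem \ref{obstr}. For Case $E$ it
depends on \cite{W1}, which again controls the jumps by deformation theory, and
then uses a relative Beilinson sequence and the irreducibility of stacks of
coherent sheaves on $C$. Mustopa and Teixidor i Bigas \cite{MT} extend much of
\cite{C1,C2} to arbitrary rank, treating the equal type by elementary
transformations. We use none of these results.

\subsection{Notations}

We work over $\CC$, and points are closed points. We put $S=\PP^1\times C$, with
projections $p_1$ and $p_2$, so that $K_S=O(-2)\bo K_C$. For $p\in\PP^1$ we put
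$C_p=\{p\}\times C$. If $\F$ is a sheaf on $S$, then $\F_p$ is its restriction
to $C_p$ and $\F(j)=\F\otimes p_1^*O(j)$. The bundle of traceless
endomorphisms of a bundle $\F$ is $\ad\F$. We often omit the sign $\otimes$
between line bundles.

\section{Bundles and extensions on $\PP^1\times C$}

\subsection{Review of standard results}

Besides Riemann--Roch, Serre duality, semicontinuity and the openness of
stability, we use four general facts.

\begin{itemize}
\item[(F1)] The variety $M$ has dimension $3g-3$ and $K_M=\Theta^{-2}$. It is a
fine moduli space, with a Poincar\'e bundle $\U$ normalized as above: a family
of stable rank $2$ bundles of determinant $\xi$ over a variety $T$ is
$(f\times\id)^*\U$ for a unique $f:T\ra M$, up to a line bundle from $T$. The
direct images of $\ad\U$ on $M$ are $0$ in degree $0$ and $T_M$ in degree $1$,
and they commute with base change \cite{N,R}.
\item[(F2)] The scheme $\Hom_k(\PP^1,M)$ is quasi-projective, with tangent
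space $H^0(f^*T_M)$ at $f$. Each component has dimension at least
$\chi(f^*T_M)=2k+3g-3$. At an unobstructed point the scheme is smooth of this
dimension \cite[II.1]{K}.
\item[(F3)] The scheme $\Hilb^\de(S)$ is smooth and irreducible, of dimension
$2\de$ \cite{F}.
\item[(F4)] Let $\G_t$ and $\A_t$ be flat families of coherent sheaves on $S$
over a variety $T$, with $\Ext^i(\G_t,\A_t)=0$ for $i\neq1$ and all $t$. Then
the spaces $\Ext^1(\G_t,\A_t)$ are the fibers of a vector bundle $W\ra T$.
There is an extension of the pulled back families on $S\times W$ whose
restriction to $S\times\{w\}$ has class $w$, for each $w\in W$ \cite{L}.
\end{itemize}

Call a rank $2$ bundle $\F$ on $S$ \emph{good} if $\det\F\cong O(k)\bo\xi$,
$c_2(\F)=k$ and every $\F_p$ is stable.

\begin{lemma}\label{corresp}
The assignment $f\mapsto\F_f$ is a bijection from $\Hom_k(\PP^1,M)$ to the set
of isomorphism classes of good bundles.
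\end{lemma}

\begin{proof}
For $f:\PP^1\ra M$ of any degree, (F1) and the Leray spectral sequence give
\begin{equation}\label{leray}
H^i(\PP^1,f^*T_M)\cong H^{i+1}(S,\ad\F_f)\quad\text{for all }i.
\end{equation}
By Riemann--Roch, $\chi(f^*T_M)=2\deg f+3g-3$ and
$-\chi(\ad\F_f)=c_2(\ad\F_f)+3g-3$. Hence
\begin{equation*}
2\deg f=c_2(\ad\F_f)=4c_2(\F_f)-c_1(\F_f)^2.
\end{equation*}
If $\deg f=k$, then $\det\F_f=O(k)\bo\xi$ and $c_1^2=2k$, so $\F_f$ is good.
Conversely, a good bundle is $\F_f(j)$ for a unique $f$ and some $j$. Twisting
does not change $4c_2-c_1^2$, so $\deg f=k$. Comparing determinants gives
$j=0$.
\end{proof}

\subsection{The extensions attached to a good bundle}

\begin{defn}
Let $a\geq k/2$ and $e$ be integers. An \emph{extension of type $(a,e)$} is an
exact sequence of coherent sheaves
\begin{equation}\label{ext}
0\ra\A\ra\F\ra\I_Z\otimes\B\ra0,\qquad
\A=O(a)\bo\Lb,\quad\B=O(k-a)\bo\Lb^{-1}\xi,
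\end{equation}
with $\Lb\in\Pic^{-e}(C)$ and $Z\in\Hilb^\de(S)$. The pair $(a,e)$ is
\emph{admissible} if $e>0$ and $\de\geq0$, or if $e=\de=0$.
\end{defn}

The admissible pairs are those in \eqref{star} and, for $k$ even, the pairs
$(k/2,e)$ with $e\geq1$. In a sequence of the form \eqref{ext} we have
$\det\F\cong O(k)\bo\xi$ and
\begin{equation*}
c_2(\F)=\A\cdot\B+\length Z=a+ne+\length Z.
\end{equation*}
Thus the condition $\length Z=\de$ is equivalent to $c_2(\F)=k$.

\begin{lemma}\label{sub}
Let $\F$ be a good bundle of generic fiber type $(a,k-a)$. Then
$\V={p_2}_*\F(-a)$ is a vector bundle, of rank $1$ in Case $U$ and of rank $2$
in Case $E$.
\begin{itemize}
\item[i)] Each line subbundle $\Lb\subseteq\V$, say of degree $-e$, gives an
extension of type $(a,e)$ with middle term $\F$, and $(a,e)$ is admissible.
\item[ii)] Any extension of type $(a',e')$ with middle term $\F$ has $a'=a$. In
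Case $U$ it has $\Lb=\V$; moreover $\F$ determines $Z$, and it determines the
extension class up to a non-zero scalar.
\end{itemize}
\end{lemma}

\begin{proof}
The sheaf $\V$ is torsion-free, of rank $h^0(\PP^1,O\oplus O(-n))$.

i) Let $s:\A\ra\F$ be adjoint to the inclusion $\Lb\subseteq\V$. On a general
$\PP^1\times\{c\}$ it is a non-zero map $O(a)\ra O(a)\oplus O(k-a)$, so it has
no zeros there. A curve along which $s$ vanishes must therefore be a fiber
$\PP^1\times\{c\}$. But then $\Lb\ra\V$ extends to $\Lb(c)$, which is
impossible for a subbundle. So the zero scheme $Z$ of $s$ is finite, and the
Koszul complex of $s$ gives \eqref{ext}.

On each $C_p$, the map $s$ restricts to a non-zero map $\Lb\ra\F_p$. As $\F_p$
is stable of degree $1$, we get $e\geq0$. If $Z$ contains a point $(p,q)$, this
map extends to $\Lb(q)$, and so $e\geq1$.

ii) On a curve $\PP^1\times\{c\}$ that misses $Z$, the extension splits, as
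$H^1(O(2a'-k))=0$. Hence $a'=a$. In Case $U$ we have
${p_2}_*(\I_Z\otimes\B(-a))=0$, so $\Lb=\V$ and $\A$ is the image of
$(p_2^*\V)(a)\ra\F$. Thus $\F$ determines the subsheaf $\A$, its quotient, and
$Z$. Finally, the automorphisms of $\A$ and of $\I_Z\otimes\B$ are scalars.
\end{proof}

\subsection{The space of extensions}

Let $(a,e)$ be admissible and put $\G=\I_Z\otimes\B$. Since
$\A\B^{-1}=O(n)\bo\Lb^2\xi^{-1}$ and $\deg\Lb^2\xi^{-1}=-2e-1<0$, we have
$\Hom(\G,\A)=H^0(\A\B^{-1})=0$. By Serre duality,
\begin{equation}\label{ext2}
\Ext^2(\G,\A(-j))\cong H^0(\I_Z\otimes\B\A^{-1}K_S(j))^*=0
\quad\text{for }j=0,1,
\end{equation}
because $\B\A^{-1}K_S(j)$ has degree $j-n-2<0$ on the fibers of $p_2$. It
follows that
\begin{equation*}
\dim\Ext^1(\G,\A)=\de-\chi(\A\B^{-1})=\de+(n+1)(2e+g).
\end{equation*}
By (F3) and (F4), the extensions of type $(a,e)$ are parametrized by a vector
bundle
\begin{equation*}
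W(a,e)\ra\Pic^{-e}(C)\times\Hilb^\de(S),
\end{equation*}
whose total space is smooth and irreducible, with
\begin{equation}\label{dimW}
\dim W(a,e)=g+3\de+(n+1)(2e+g).
\end{equation}

\section{The good locus in the space of extensions}\label{good}

Let $W^0(a,e)\subseteq W(a,e)$ be the set of extensions whose middle term is a
good bundle. It is open, since local freeness and stability are open conditions
and $S$ and $\PP^1$ are proper. By (F1), (F4) and Lemma \ref{corresp}, taking
the middle term defines a morphism
\begin{equation*}
\rho:W^0(a,e)\ra\Hom_k(\PP^1,M).
\end{equation*}

\begin{prop}\label{nonempty}
If $(a,e)$ is admissible, then $W^0(a,e)$ has a point over every
$\Lb\in\Pic^{-e}(C)$. In particular, it is non-empty and irreducible.
\end{prop}

\begin{proof}
Choose $Z$ to consist of $\de$ points on distinct curves $C_p$, and put
$V=\Ext^1(\G,\A)$. For $p\in\PP^1$, the sequence
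$0\ra\A(-1)\ra\A\ra\A_p\ra0$ and \eqref{ext2} give a surjection
\begin{equation*}
r_p:V\ra\Ext^1_S(\G,\A_p)=\Ext^1_C(\G_p,\Lb).
\end{equation*}
The equality holds because $\G$ is torsion-free, and $r_p$ is the restriction
of extensions to $C_p$.

If $C_p$ misses $Z$, then $\G_p=\Lb^{-1}\xi$. By Lemma \ref{secant} below, the
classes in $V$ for which $\F_p$ is not stable have codimension at least
$g\geq2$. As $p$ moves in a curve, they sweep out a set of codimension at least
$1$ in $V$.

If $C_p$ meets $Z$, at the point $(p,q)$, then $e\geq1$ and
$\G_p\cong\Lb^{-1}\xi(-q)\oplus O_q$. Lemma \ref{secant}, applied to $\Lb(q)$,
gives a stable bundle $\E$ of determinant $\xi$ with $\Lb(q)$ as a subbundle.
The sheaf $\E/\Lb$ has torsion $O_q$ and torsion-free quotient
$\Lb^{-1}\xi(-q)$, so it is isomorphic to $\G_p$. Since $r_p$ is onto, some
class in $V$ has $\F_p\cong\E$. By openness, $\F_p$ is a stable bundle for a
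general class in $V$.

The second case concerns finitely many $p$. Hence, for a general class in $V$,
every $\F_p$ is a stable bundle of rank $2$. Then $\F$ has fiber dimension $2$
at each point of $S$, so it is locally free, and it is good.
\end{proof}

\begin{lemma}\label{secant}
Let $\Lb$ be a line bundle of degree $-e\leq0$ on $C$. The extensions
$0\ra\Lb\ra\E\ra\Lb^{-1}\xi\ra0$ with $\E$ not stable have codimension at least
$g$ in $H^1(\Lb^2\xi^{-1})$.
\end{lemma}

\begin{proof}
If $\E$ is not stable, it has an invertible subsheaf of degree $1$. This
subsheaf is not contained in $\Lb$, so it maps isomorphically onto
$\Lb^{-1}\xi(-D)$, for some $D\in\Sym^e(C)$. The class of the extension then
lies in the kernel of
\begin{equation*}
H^1(\Lb^2\xi^{-1})\ra H^1(\Lb^2\xi^{-1}(D)),
\end{equation*}
which has dimension at most $\deg D=e$. The union of these kernels has
dimension at most $2e$, whereas $h^1(\Lb^2\xi^{-1})=2e+g$.
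\end{proof}

\section{The loci $\M(a,e)$ and $\M_E$}

By Lemma \ref{sub}, the set $\Hom_k(\PP^1,M)$ is the disjoint union of $\M_E$
and the finitely many $\M(a,e)$ with $(a,e)$ in \eqref{star}.

\subsection{Case $U$}

\begin{prop}\label{caseU}
For $(a,e)$ in \eqref{star}, the set $\M(a,e)$ is non-empty, irreducible and
locally closed, of dimension $\dim W(a,e)-1$. If it meets
$\overline{\M(a',e')}$, then $a\geq a'$ and $e\leq e'$. The union of all the
$\M(a,e)$ is closed.
\end{prop}

\begin{proof}
By Lemma \ref{sub}, the image of $W^0(a,e)$ is $\M(a,e)$ and the fibers of
$\rho$ are the orbits of scalar multiplication. They have dimension $1$, as a
split extension is not good. With Proposition \ref{nonempty}, this gives
non-emptiness, irreducibility and the dimension.

For integers $a'>k/2$ and $e'$, put
\begin{equation*}
T(a',e')=\{f\mid\Hom(O(a')\bo\Lb',\F_f)\neq0\text{ for some }
\Lb'\in\Pic^{-e'}(C)\}.
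\end{equation*}
This set is closed, by semicontinuity and the properness of $\Pic^{-e'}(C)$.
Given any $f$, write $\F_f$ as an extension \eqref{ext}, of some type $(a,e)$.
Since $a'>k/2\geq k-a$, every map $O(a')\bo\Lb'\ra\F_f$ factors through
$\A=O(a)\bo\Lb$. A non-zero one therefore exists, for some $\Lb'$, exactly when
$a\geq a'$ and $e\leq e'$. So
\begin{equation*}
T(a',e')=\bigcup_{a\geq a',\ e\leq e'}\M(a,e).
\end{equation*}
This proves the last two assertions. It also shows that $\M(a,e)$ is the
complement of $T(a+1,e)\cup T(a,e-1)$ in $T(a,e)$, so it is locally closed.
\end{proof}

\subsection{Case $E$}

\begin{prop}\label{caseE}
If $k=2a$, then $\M_E$ is a non-empty irreducible open subset of
$\Hom_k(\PP^1,M)$. All its points are unobstructed, and it has dimension
$2k+3g-3$.
\end{prop}

\begin{proof}
It is open by Proposition \ref{caseU}. For each $e\geq1$, the set
$Y_e=\rho(W^0(a,e))$ is non-empty and irreducible by Proposition
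\ref{nonempty}, and it lies in $\M_E$ by Lemma \ref{sub} ii).

Fix $c\in C$. Let $f\in\M_E$ and $\V={p_2}_*\F_f(-a)$. For all large $e$, the
bundle $\V(ec)$ is globally generated. Since its rank exceeds $\dim C$, a
general section vanishes nowhere, and so $O_C(-ec)$ is a subbundle of $\V$. By
Lemma \ref{sub} i), we have $f\in Y_e$ for all large $e$.

Consequently, any two non-empty open subsets of $\M_E$ meet a common $Y_e$. As
$Y_e$ is irreducible, they meet each other. Hence $\M_E$ is irreducible.

By \eqref{leray} and Serre duality, $H^1(f^*T_M)$ is dual to
$H^0(\ad\F_f\otimes K_S)$. This group is zero, since $\ad\F_f\otimes K_S$
restricts to $O(-2)^{\oplus3}$ on a general fiber of $p_2$. The dimension is
now given by (F2).
\end{proof}

\section{The irreducible components}

\begin{proof}[Proof of Theorem \ref{main}]
Part i) follows from Lemma \ref{sub}, Proposition \ref{caseU} and
\eqref{dimW}. Put $\eps(a,e)=\dim\M(a,e)-(2k+3g-3)$. Using
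$k=n(2e+1)+2\de$ to eliminate either $k$ or $\de$, we find
\begin{align}
\eps(a,e)&=(n-1)(g-2-2e)-\de,\label{eps1}\\
2\eps(a,e)&=(n-2)(2g-3-2e)+2g-2-k.\label{eps2}
\end{align}
For $k$ odd, $\N$ corresponds to $n=1$, $\de=0$, where $\eps=0$. Together with
Proposition \ref{caseE}, this shows that $\N$ is irreducible of dimension
$2k+3g-3$ for every $k$.

The space $\Hom_k(\PP^1,M)$ is a finite union of the irreducible sets
$\M(a,e)$ and, for $k$ even, $\M_E$. So each component is the closure of one of
them. This is iv).

We prove iii). If $\Mae$ is a component, then $\eps(a,e)\geq0$ by (F2). Suppose
that it is not a component. It then lies in a component $X$ of strictly larger
dimension. It suffices to show that $X=\N$, since this gives both
$\Mae\subset\N$ and $\eps(a,e)<0$.

Assume $X\neq\N$. Then $X=\overline{\M(a',e')}$, with $\eps(a',e')\geq0$. Let
$n'$ and $\de'$ be the numbers attached to $(a',e')$. By \eqref{eps1},
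\begin{equation}\label{ineq}
(n'-1)(g-2-2e')\geq\de'\geq0.
\end{equation}
If $n'=1$, then $\de'=0$ and $X=\N$. So $n'\geq2$, and hence $2e'\leq g-2$. By
Proposition \ref{caseU} we have $a\geq a'$ and $e\leq e'$. Therefore
\begin{equation*}
n-2\geq n'-2\geq0,\qquad 2g-3-2e\geq2g-3-2e'>0.
\end{equation*}
Now \eqref{eps2} gives $\dim\M(a,e)\geq\dim X$, a contradiction. This proves
iii); its numerical form is \eqref{eps1}.

Finally, $\N$ is a component: for $k$ odd by iii), and for $k$ even because
$\M_E$ is open and irreducible. This completes ii).
\end{proof}

\begin{rmk}
The component $\N$ is the one called nice in \cite{C1,C2}. For $k$ odd, the
extensions with $n=1$ and $\de=0$ are the lines in
$\PP(H^1(\Lb^2\xi^{-1}))$ that define it in \cite{C1}. For $k$ even, it is
defined there by bundles of equal generic fiber type, so it meets our open set
$\M_E$ and must be its closure. (In \cite{C2} the symbol $\M_E$ denotes a
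subset of ours.)
\end{rmk}

\section{Description of the components}

\subsection{MRC fibrations}

\begin{proof}[Proof of Theorem \ref{mrc}]
An abelian variety contains no rational curves. So a dominant rational map to a
subvariety of an abelian variety is the MRC fibration as soon as its general
fiber is irreducible and unirational.

For $(a,e)$ admissible, consider the dominant morphism
\begin{equation*}
\sigma:W^0(a,e)\ra\Pic^{-e}(C)\times J_\de
\end{equation*}
that sends \eqref{ext} to $(\Lb,O_C({p_2}_*[Z]))$. The graphs of maps
$D\ra\mathbb{A}^1$, for $D\in\Sym^\de(C)$, form an open subset of
$\Hilb^\de(S)$. This subset is a vector bundle over $\Sym^\de(C)$, with fibers
$H^0(O_D)$. The fibers of $\Sym^\de(C)\ra J_\de$ are projective spaces. Hence,
on the dense open subset of $W^0(a,e)$ where $Z$ is such a graph, every
non-empty fiber of $\sigma$ is an irreducible rational variety.

In Case $U$, the map $\sigma$ is constant on the fibers of $\rho$, by Lemma
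\ref{sub} ii). As the characteristic is zero, it descends to a dominant
rational map on $\M(a,e)$. The general fiber of this map is dominated by a
fiber of $\sigma$, which proves the first assertion. When $\de=0$, the map is
$f\mapsto{p_2}_*\F_f(-a)$, and it is onto by Proposition \ref{nonempty}.

In Case $E$, let $W_e$ be the part of $W^0(k/2,e)$ where $\Lb=O_C(-ec)$. It is
open in a vector bundle over $\Hilb^{k/2}(S)$. By the proof of Proposition
\ref{caseE}, the countably many sets $\rho(W_e)$ cover $\M_E$. Since $\CC$ is
uncountable, one of them is dense. The line bundles $\A(-a)$ and $\B(-a)$ come
from $C$, so $[Z]=c_2(\F(-a))$ in the Chow group of $S$. Thus
$\sigma:W_e\ra J_{k/2}$ is constant on the fibers of $\rho$, and we conclude as
in Case $U$.
\end{proof}

\subsection{Obstructed components}

\begin{proof}[Proof of Theorem \ref{obstr}]
Let $f\in\M(a,e)$, and write $\F=\F_f$ as in \eqref{ext}. Restriction to a
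general fiber of $p_2$ shows that
\begin{equation*}
\Hom(\A,\F\otimes K_S)=0,\qquad\Hom(\F,\G\otimes K_S)=0.
\end{equation*}
So the maps $\F\ra\F\otimes K_S$ are exactly those induced by maps
$\G\ra\A K_S$, and they are all traceless. We have
$\Hom(\G,\A K_S)=H^0(O(n-2)\bo K_C\Lb^2\xi^{-1})$. By \eqref{leray} and Serre
duality,
\begin{equation*}
h^1(f^*T_M)=(n-1)\,h^0(K_C\Lb^2\xi^{-1}).
\end{equation*}
This vanishes for $n=1$. Together with Proposition \ref{caseE}, it shows that
the general point of $\N$ is unobstructed.

Now let $\Mae\neq\N$ be a component. As in \eqref{ineq}, we have $n\geq2$ and
$g-2-2e\geq0$. For general $f$, the line bundle $K_C\Lb^2\xi^{-1}$ is general
of degree $2g-3-2e\geq g-1$, so it is non-special. Hence
\begin{equation*}
h^1(f^*T_M)=(n-1)(g-2-2e)=\eps(a,e)+\de.
\end{equation*}
This is zero exactly when $e=\frac g2-1$. In that case $\de=0$, so $k=n(g-1)$
and $a=\frac{kg}{2(g-1)}$. Conversely, if $g$ is even and $g-1$ divides $k$,
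this pair lies in \eqref{star} and has $\eps=0$, so it gives a component.

The last formula also gives $h^0(f^*T_M)=\dim\M(a,e)+\de$ for general $f$. By
(F2), the scheme is generically smooth, or equivalently generically reduced,
along $\Mae$ exactly when $\de=0$.
\end{proof}

\section{Particular cases and examples}

For $k=1$ the range \eqref{star} is one point, and $\N$ is the only component.
For $k\geq2$, Theorem \ref{main} gives $\N$, the component $\M(k,0)$, and one
more component for each pair of integers $(n,e)$ with $n\geq2$,
$n\equiv k\pmod2$, $1\leq e\leq\frac g2-1$ and
\begin{equation*}
0\leq k-n(2e+1)\leq2(n-1)(g-2-2e).
\end{equation*}
There are no such pairs for $g\leq3$. For $g=6$ and $k=15$ they are $(3,2)$,
$(3,1)$ and $(5,1)$, of dimensions $45$, $46$ and $53$, in agreement with
\cite[\S8]{C2}. The second of these has $\de=3$, so the scheme is non-reduced
along it.

\end{document}
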